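\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}[1]{\|M\|_{\operatorname{Op}(#1)}}

\begin{document}

\title[Sharp continuity bounds for the maximal function]
{A short proof of the sharp continuity bounds for the uncentered
maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aldaz, Colzani and P\'erez L\'azaro found the best possible bound for the
modulus of continuity of the uncentered maximal function, and evaluated it
for cubes, cross-polytopes and euclidean balls. We give a short,
self-contained proof of these results, for all moduli and all dimensions.
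Cubes and cross-polytopes are handled together, by two inclusions between
balls. This explains why they have the same constants, and shows that no
norm has larger ones. Our proof of the euclidean asymptotics applies to
$\ell_p$ balls with $1<p\le 2$. In particular, as those authors
conjectured, the best constants on the H\"older class of exponent $\alpha$
are at most $2^{-\alpha/q}$, where $1/p+1/q=1$, and tend to this value as
the dimension grows.
\end{abstract}

\maketitle

\section{Introduction.}

Few inequalities for the Hardy-Littlewood maximal operator are known with
their best constants. Two classical examples, both on the line, are the
$L^p$ bounds for the uncentered operator \cite{GM} and the weak type bound
for the centered one \cite{Me}. When the modulus of continuity is measured
instead of the size, sharp results are available in every dimension.

J. Kinnunen \cite{Ki} showed that maximal operators do not increase
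Lipschitz or H\"older constants; see \cite{Ca} for a survey of the
regularity theory that followed. J. M. Aldaz, L. Colzani and J. P\'erez
L\'azaro \cite{ACP} proved that the uncentered operator $M$ lowers these
constants, and determined by how much. Their main result is a sharp integral
formula, valid for any norm on $\R^d$ and any modulus of continuity
(Theorem 2.7 and Corollary 2.14 of \cite{ACP}), together with its evaluation
for the $\ell_\infty$, $\ell_2$ and $\ell_1$ norms (Theorems 3.1, 3.14, 3.16
and 3.17 there). The only other approach we know to any of this is due to
S.-Y. Liao, J. Madrid and E. A. Palsson \cite{LMP}, who recover the Lipschitz
constant $\sqrt2-1$ on the line as a limit of sharp $L^p$ bounds for the
derivative.

Most of the work in \cite{ACP} goes into the evaluation. For cubes, the
extremal direction and the optimal center are found by moving one coordinate
at a time. For cross-polytopes, the argument uses Anderson's theorem
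\cite{An}, an induction on the dimension that starts from the result for
squares, and the coarea formula. A further computation with double integrals
then shows that the two answers agree, a fact which is left without a
geometric explanation.

We avoid all these steps by looking at the proportion of a ball that lies
within distance $r$ of the origin. In any normed space, the intersection of
two balls contains the ball whose diameter is the segment that they share on
the line of centers. For cubes and for cross-polytopes, when that line points
to a vertex, the intersection contains nothing else. Since the volume of a
ball is proportional to the $d$-th power of its radius, both constants can be
read off at once.

The paper is arranged as follows. The general formula is Theorem \ref{main}.
Here the proof is a condensed version of the original one: the comparison of
a ball with a Minkowski sum of balls, the contraction towards the origin and
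the extremal functions are all taken from \cite{ACP}. We treat bounded and
unbounded moduli by one computation, and we supply the placement of the
spikes in the unbounded case, which is only indicated there. The new argument,
and the principal simplification, is the proof of Theorem \ref{poly}. It
replaces the proofs of Theorems 3.1, 3.16 and 3.17 of \cite{ACP}, and makes
their Lemmas 3.12 and 3.13 unnecessary. The euclidean formula (Theorem
\ref{eucl}) follows from a reflection. The asymptotic bounds (Theorem
\ref{asym}) are proved without that formula, and for this reason we obtain
them for all $1<p\le2$, as conjectured at the end of Section 3 of \cite{ACP}.
For completeness, the last section contains the result for proper
subintervals of $\R$. No result of \cite{ACP} is assumed anywhere.

\section{Notation and the formula for a general norm.}

Fix a norm $\|\cdot\|$ on $\R^d$. Balls $B(c,R)$ refer to this norm; they
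are closed and have positive radius. Lebesgue measure is denoted by
$|\cdot|$. Throughout, $U$ is a random vector uniformly distributed on
$B(0,1)$, so that $c+RU$ is uniformly distributed on $B(c,R)$.

\begin{definition}
For locally integrable $f$, let
$$
Mf(x):=\sup_{B\ni x}\frac1{|B|}\int_B|f|,
$$
the supremum being over balls. Given a function $h$ and $t\ge0$, let
$\omega(h,t)$ be the least $C\in[0,\infty]$ such that $h(x)\le h(y)+C$
whenever $\|x-y\|\le t$.
\end{definition}

For real valued $h$ this is the usual modulus of continuity. The function
$h\equiv\infty$, which can occur as a maximal function, counts as a constant.

\begin{definition}
A \emph{modulus} is a continuous, nondecreasing, subadditive function
$\omega:[0,\infty)\to[0,\infty)$ that vanishes at $0$ and only there. We put
$\omega_t(r):=\omega(tr)$. The number $\Op{\omega}$ is the least $C$ such
that $\omega(f,\cdot)\le\omega$ implies $\omega(Mf,\cdot)\le C\omega$. When
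$\omega(t)=t^\alpha$, $0<\alpha\le1$, it is written $\Op{\alpha}$.
\end{definition}

\begin{definition}
For a ball $B=B(c,R)$ and a nondecreasing $g:[0,\infty)\to[0,\infty]$, let
$$
A_g(B):=\E\, g(\|c+RU\|)=\frac1{|B|}\int_B g(\|z\|)\,dz,
\qquad
F_B(r):=\frac{|B\cap B(0,r)|}{|B|},
$$
and
$$
\Phi(g):=\sup_{\|v\|=1}\ \inf_{B\ni v}A_g(B).
$$
\end{definition}

If $g$ is a modulus, Fubini's theorem gives
\begin{equation}\label{layer}
A_g(B)=\int_0^\infty\bigl(1-F_B(r)\bigr)\,dg(r).
\end{equation}
Thus a ball with a larger $F_B$ has a smaller average, whatever $g$ may be.

\begin{theorem}\label{main} {\bf (Aldaz, Colzani, P\'erez L\'azaro).}
Let $d\ge1$ and let $\|\cdot\|$ be any norm on $\R^d$.

{\rm (a)} For every locally integrable $f$ and every $t\ge0$,
$$
\omega(Mf,t)\le\sup_{\|v\|=1}\ \inf_{B(c,R)\ni v}\
\E\,\omega\bigl(|f|,t\|c+RU\|\bigr).
$$

{\rm (b)} If $g$ is a modulus and $\|v\|=1$, then $\inf_{B\ni v}A_g(B)$ does
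not change when $B$ is restricted to
$$
\mathcal B_v:=\{B(c,R):\|v-c\|=R\le1\}.
$$

{\rm (c)} For every modulus $\omega$ there is a function $\psi\ge0$ such that
\begin{equation}\label{sharp}
\omega(\psi,t)=\omega(t)\quad\text{and}\quad
\omega(M\psi,t)=\Phi(\omega_t)\qquad\text{for all }t>0.
\end{equation}
If $\omega$ is bounded, $\psi(x)=\sup\omega-\omega(\|x\|)$ is such a
function. If $\omega$ is unbounded, let $0<\Omega_n\uparrow\infty$, let
$\psi_n(x):=(\Omega_n-\omega(\|x-a_n\|))^+$, and let $S_n$ be the support of
$\psi_n$. Then $\psi=\sum_n\psi_n$ satisfies \eqref{sharp} provided that
\begin{equation}\label{sep}
\text{the $S_n$ are disjoint, and $M\psi=M\psi_n$ on $S_n$ for every $n$},
\end{equation}
and \eqref{sep} holds if $a_n\to\infty$ fast enough.
\end{theorem}

\begin{proof}
(a) Let $y=x+\tau v$, with $0\le\tau\le t$ and $\|v\|=1$. If $x\in B(a,S)$
and $v\in B(c,R)$, then $y\in B(a+\tau c,S+\tau R)$. Taking expectations in
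$$
|f|(a+SU)\le|f|\bigl(a+\tau c+(S+\tau R)U\bigr)
+\omega\bigl(|f|,t\|c+RU\|\bigr),
$$
and then the supremum over $B(a,S)$, we get
$Mf(x)\le Mf(y)+\E\,\omega(|f|,t\|c+RU\|)$, as required.

(b) Given $B\ni v$, choose $\theta\in(0,1]$ so that $v$ is on the boundary
of the ball $\theta B=\{\theta z:z\in B\}$. Clearly
$A_g(\theta B)\le A_g(B)$. Either $\theta B\in\mathcal B_v$, or its radius
exceeds $1$. In the second case
$F_{\theta B}(r)\le\min\{1,r^d\}=F_{B(0,1)}(r)$, so by \eqref{layer} we may
use $B(0,1)\in\mathcal B_v$ instead.

(c) Consider one spike $\sigma(x):=(\Omega-\omega(\|x\|))^+$. By
subadditivity $\omega(\sigma,\cdot)\le\omega$, and by continuity
$M\sigma(0)=\Omega$. Let $\|v\|=1$, and let $t>0$ satisfy
$\omega(3t)\le\Omega$. We have $\Omega-\sigma(tz)=g(\|z\|)$, where the modulus
$g:=\min\{\Omega,\omega_t\}$ agrees with $\omega_t$ on $[0,3]$. The balls of
$\mathcal B_v$ lie in $B(0,3)$, so by (b),
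\begin{equation}\label{spike}
\begin{gathered}
\sigma(0)-\sigma(tv)=\omega(t),\\
M\sigma(0)-M\sigma(tv)=\inf_{B\ni v}A_g(B)=\inf_{B\ni v}A_{\omega_t}(B).
\end{gathered}
\end{equation}
If $\omega$ is bounded and $\Omega=\sup\omega$, this holds for all $t$ and
$v$, and together with (a) it gives \eqref{sharp}. If $\omega$ is unbounded
and \eqref{sep} holds, then $\psi=\sup_n\psi_n$, whence
$\omega(\psi,\cdot)\le\omega$. Given $t$, take $n$ with $\Omega_n>\omega(3t)$.
The points $a_n$ and $a_n+tv$ lie in $S_n$, so \eqref{spike}, translated by
$a_n$, and (a) again give \eqref{sharp}.

It remains to arrange \eqref{sep}. Each $S_n$ is a ball, and the positive
numbers $m_n:=\int\psi_n$ and $\mu_n:=m_n/|S_n|$ do not depend on $a_n$.
Inductively, take $a_k$ so far out that $S_k$ misses $B(0,k)$ and the earlier
supports, and that every ball meeting both $S_k$ and an earlier support has
measure at least $(m_1+\dots+m_k)/\min_{j\le k}\mu_j$. Let $x\in S_n$ and
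$B\ni x$. If $B$ meets no other support, then $\psi=\psi_n$ on $B$. Otherwise,
if $S_k$ is the last support that it meets,
$$
\frac1{|B|}\int_B\psi\le\frac{m_1+\dots+m_k}{|B|}\le\mu_n\le M\psi_n(x).
$$
Hence $M\psi(x)=M\psi_n(x)$.
\end{proof}

Since $\omega(|f|,\cdot)\le\omega(f,\cdot)$, parts (a) and (c) determine the
operator norm.

\begin{corollary}\label{op}
For every norm and every modulus $\omega$,
$$
\Op{\omega}=\sup_{t>0}\frac{\Phi(\omega_t)}{\omega(t)}.
$$
\end{corollary}

\section{Cubes, cross-polytopes and euclidean balls.}

We now compute $\Phi$. The following property is all that we use about the
$\ell_\infty$ and $\ell_1$ norms.

\begin{definition}
A vector $v$ is an \emph{order unit} for the norm if there is a family
$\Lambda$ of linear functionals such that
$$
\lambda(v)=1\ \text{ for all }\lambda\in\Lambda,
\qquad
\|x\|=\sup_{\lambda\in\Lambda}|\lambda(x)|\ \text{ for all }x\in\R^d.
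$$
\end{definition}

\begin{example}\label{units}
For $\ell_\infty$, take $v=(1,\dots,1)$ and the coordinate functionals. For
$\ell_1$, take $v=e_1$ and the functionals $x_1\pm x_2\pm\dots\pm x_d$.
\end{example}

Both the notion and the examples are known; see \cite{Ka}, and also
\cite{KMMP}, where such vectors are called spear vectors. For $r,s\in[0,1]$
and a modulus $g$, put
$$
G_s(r):=\left(\frac{r+\min\{r,s\}}{1+s}\right)^d,
\qquad
I_g(s):=\int_0^1\bigl(1-G_s(r)\bigr)\,dg(r).
$$
An integration by parts gives the form used in \cite{ACP}:
$$
I_g(s)=\frac d{(1+s)^d}\left[2^d\int_0^s r^{d-1}g(r)\,dr
+\int_s^1(r+s)^{d-1}g(r)\,dr\right].
$$
Given a unit vector $v$ and $a<b$, denote the ball with diameter $[av,bv]$ by
$$
D_v(a,b):=B\left(\frac{a+b}2\,v,\frac{b-a}2\right).
$$

\begin{theorem}\label{poly}
For every norm on $\R^d$ and every modulus $\omega$,
\begin{equation}\label{cube}
\Op{\omega}\le\sup_{t>0}\ \inf_{0\le s\le1}\frac{I_{\omega_t}(s)}{\omega(t)}.
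\end{equation}
If the norm has an order unit $v$, then equality holds, and
$I_g(s)=A_g(D_v(-s,1))$ for every modulus $g$ and every $s\in[0,1]$. In
particular, the $\ell_\infty$ and $\ell_1$ norms give the same value of
$\Op{\omega}$. For fixed $\omega$, this value is nondecreasing in $d$ and
tends to $1$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Let $g$ be a modulus, $v$ any unit vector, $0\le s\le1$ and $0<r\le1$. By the
triangle inequality, $D_v(a,b)$ grows with the interval $[a,b]$. Since
$B(0,r)=D_v(-r,r)$,
\begin{equation}\label{inner}
D_v(-s,1)\cap B(0,r)\supset D_v(-\min\{r,s\},r).
\end{equation}
Comparing radii, $F_{D_v(-s,1)}(r)\ge G_s(r)$. As $G_s(1)=1$, \eqref{layer}
gives $A_g(D_v(-s,1))\le I_g(s)$. The ball $D_v(-s,1)$ contains $v$, so
$\Phi(g)\le\inf_sI_g(s)$.

Now let $v$ be an order unit. Then
$$
D_v(a,b)=\{x:a\le\lambda(x)\le b\text{ for all }\lambda\in\Lambda\},
$$
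and the set on the right has at most one point when $a\ge b$. Let
$B\in\mathcal B_v$ have radius $R$, and put $s:=2R-1\in(-1,1]$. For $x\in B$
we have $\lambda(x)\ge1-\|v-x\|\ge-s$. Therefore
\begin{equation}\label{outer}
B\cap B(0,r)\subset
\{x:-\min\{r,s\}\le\lambda(x)\le r\text{ for all }\lambda\in\Lambda\}.
\end{equation}
If $s\ge0$, this gives $F_B(r)\le G_s(r)$. If $s<0$, it gives
$$
F_B(r)\le\left(\frac{(r+s)^+}{1+s}\right)^d\le r^d=G_0(r).
$$
In both cases $A_g(B)\ge I_g(s^+)$, by \eqref{layer}. It follows that
$A_g(D_v(-s,1))=I_g(s)$ for $s\in[0,1]$ and, by Theorem \ref{main}(b), that
$\Phi(g)=\inf_sI_g(s)$. Corollary \ref{op} now yields \eqref{cube} and the
case of equality.

Finally, $G_s(r)$ is nonincreasing in $d$ and at most $((1+r)/2)^d$. Hence
$\inf_sI_g(s)$ is nondecreasing in $d$, and it tends to $g(1)$ by dominated
convergence. Take $g=\omega_t$.
\end{proof}

\begin{remark}\label{coords}
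The remaining formulas of \cite{ACP} for these two norms express
$A_g(D_v(-s,1))$ in coordinates. For $\ell_\infty$, the ball $D_v(-s,1)$ is
$[-s,1]^d$. For $\ell_1$ it is $B((1-R)e_1,R)$, with $R=(1+s)/2\in[1/2,1]$.
Let $d\ge2$ and $1\le p<\infty$, and let $V_d$ be the volume of the $\ell_p$
unit ball of $\R^d$. The ball of radius $\rho$ in $\R^{d-1}$ has volume
$V_{d-1}\rho^{d-1}$, so for the $\ell_p$ norm $A_g(B((1-R)e_1,R))$ equals
\begin{equation}\label{double}
C_{p,d}\int_{-1}^1\int_0^{(1-|u|^p)^{1/p}}
g\Bigl(\bigl(|1-R+Ru|^p+R^p\rho^p\bigr)^{1/p}\Bigr)\rho^{d-2}\,d\rho\,du,
\end{equation}
where $C_{p,d}=(d-1)V_{d-1}/V_d$. In particular,
$$
C_{1,d}=\frac{d(d-1)}2,\qquad
C_{2,d}=\frac{(d-1)\Gamma(1+d/2)}{\sqrt\pi\,\Gamma(1/2+d/2)}.
$$
\end{remark}

\begin{corollary}
For every norm on $\R^d$,
$$
\Op{1}\le\frac d{d+1}-\frac1{d+1}\max_{0\le s\le1}
\left(s-\frac{2^ds^{d+1}}{(1+s)^d}\right),
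$$
with equality for $\ell_\infty$ and $\ell_1$. On the line, $\Op{1}=\sqrt2-1$.
\end{corollary}

\begin{proof}
For $g(r)=r$ we have
$$
I_g(s)=1-\int_0^1G_s(r)\,dr
=1-\frac{(1+s)^{d+1}-2^ds^{d+1}}{(d+1)(1+s)^d}.
$$
When $d=1$ this is $(1+s^2)/(2+2s)$, whose minimum $\sqrt2-1$ is attained at
$s=\sqrt2-1$.
\end{proof}

We turn to euclidean balls, where symmetry takes the place of the order unit.

\begin{theorem}\label{eucl}
For the $\ell_2$ norm and every modulus $\omega$,
$$
\Op{\omega}=\sup_{t>0}\ \inf_{1/2\le R\le1}
\frac{A_{\omega_t}\bigl(B((1-R)e_1,R)\bigr)}{\omega(t)}.
$$
When $d\ge2$, the numerator is \eqref{double} with $p=2$ and $g=\omega_t$.
\end{theorem}

\begin{proof}
Write $B_R:=B((1-R)e_1,R)$, a ball containing $e_1$, and let $g$ be a
modulus. By rotation invariance we may take $v=e_1$, and $A_g(B(c,R))$ depends
only on $\|c\|$ and $R$. If $B(c,R)\in\mathcal B_{e_1}$, then
$\|c\|\ge1-R\ge0$. Put $B:=B(\|c\|e_1,R)$ and $m:=(\|c\|+1-R)/2\ge0$. The set
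$B_R\setminus B$ lies in $\{x_1\le m\}$, and the reflection in $\{x_1=m\}$
maps it onto $B\setminus B_R$ without decreasing norms. So
$A_g(B(c,R))=A_g(B)\ge A_g(B_R)$.

If $R<1/2$, the affine map $z\mapsto z+(1-2R)(e_1-z)$ takes $B_{1/2}$ onto
$B_R$. It does not decrease norms on $B_{1/2}$, because
$\langle z,e_1-z\rangle\ge0$ there. So $A_g(B_R)\ge A_g(B_{1/2})$. Now apply
Theorem \ref{main}(b) and Corollary \ref{op}.
\end{proof}

The case $p=2$ of the next theorem is the rest of \cite[Theorem 3.14]{ACP}.
As in that paper, the limit comes from concentration of measure. However, for
the upper bound we use the ball with diameter $[0,v]$ in every direction $v$,
so we do not need to know which direction is extremal.

\begin{theorem}\label{asym}
Let $1<p\le2$, $1/p+1/q=1$ and $\kappa:=2^{-1/q}$. For the $\ell_p$ norm and
every modulus $\omega$,
$$
\sup_{t>0}\frac{\omega(\kappa t)}{\omega(t)}
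\le\liminf_{d\to\infty}\Op{\omega}
\le\limsup_{d\to\infty}\Op{\omega}
\le\inf_{r>1}\sup_{t>0}\frac{\omega(\kappa rt)}{\omega(t)}.
$$
If $\omega$ is concave, then
$\Op{\omega}\le\sup_{t>0}\omega(\kappa t)/\omega(t)$ for every $d\ge1$, and so
$\Op{\omega}$ converges to this bound. In particular, $\Op{\alpha}$ is at most
$2^{-\alpha/q}$ and tends to $2^{-\alpha/q}$.
\end{theorem}

\begin{proof}
By symmetry, $\E|U_i|^p=\E\|U\|^p/d\le1/d$ for each $i$.

We begin with the lower bound. Write $x':=x-x_1e_1$, fix $0<\delta<1/3$, and
let $B(c,R)\in\mathcal B_{e_1}$, so that $c_1\ge1-R$. By Markov's inequality
and a comparison of volumes, the event
$$
|U_1|\le\delta,\qquad\|U+c'/R\|\ge1-\delta
$$
has probability at least $P_d:=1-\delta^{-p}/d-(1-\delta)^d$. On this event,
H\"older's inequality in $\R^2$ gives
\begin{align*}
\|c+RU\|&\ge\kappa\bigl(|c_1+RU_1|+\|c'+RU'\|\bigr)\\
&\ge\kappa\bigl(1-R-R\delta+R(1-2\delta)\bigr)\ge\kappa(1-3\delta).
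\end{align*}
By Theorem \ref{main}(b), $\Phi(\omega_t)\ge P_d\,\omega(\kappa(1-3\delta)t)$.
Use Corollary \ref{op}, let $d\to\infty$, then let $\delta\to0$, and take the
supremum over $t$.

For the upper bounds, let $\|v\|=1$ and put $Y:=\|(v+U)/2\|^p\le1$. The ball
$B:=B(v/2,1/2)$ contains $v$, and $A_{\omega_t}(B)=\E\,\omega(tY^{1/p})$.
Since $x\mapsto x^{p/2}$ is concave and subadditive, for real $a,b$ we have
\begin{gather*}
|a+b|^p+|a-b|^p\le2(a^2+b^2)^{p/2}\le2(|a|^p+|b|^p),\\
\bigl||a+b|^p-|a-b|^p\bigr|\le|4ab|^{p/2}.
\end{gather*}
(The first line is an inequality of Clarkson \cite{Cl}.) Conditionally on
$|U_1|,\dots,|U_d|$, the signs of the $U_i$ are independent and symmetric.
Hence the corresponding conditional expectation $\overline Y$ of $Y$ satisfies
\begin{gather*}
\overline Y=2^{-p}\sum_i\frac{|v_i+U_i|^p+|v_i-U_i|^p}2\le2^{1-p}=\kappa^p,\\
\E(Y-\overline Y)^2
=4^{-p}\sum_i\E\left(\frac{|v_i+U_i|^p-|v_i-U_i|^p}2\right)^2
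\le\frac14\sum_i|v_i|^p\,\E|U_i|^p\le\frac1{4d}.
\end{gather*}
If $\omega$ is concave, so is $y\mapsto\omega(ty^{1/p})$, and Jensen's
inequality gives $A_{\omega_t}(B)\le\omega(\kappa t)$. For arbitrary $\omega$
and $r>1$, Chebyshev's inequality gives
$$
A_{\omega_t}(B)\le\omega(\kappa rt)
+\frac{\omega(t)}{4d\,\kappa^{2p}(r^p-1)^2}.
$$
Both estimates are uniform in $v$, so they hold for $\Phi(\omega_t)$, and
Corollary \ref{op} finishes the proof.
\end{proof}

\begin{remark}
It is also conjectured in \cite{ACP} that the exact formula of Theorem
\ref{eucl} holds for $1<p<2$. We have not proved this, nor decided whether
$e_1$ is an extremal direction in that range (Question 1 of \cite{ACP}).
\end{remark}

\section{Proper subintervals of the line.}

Let $I\ne\R$ be a nondegenerate interval. In this section functions are
defined on $I$, and $M$ averages only over subintervals of $I$. After a
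translation and possibly a reflection, we may assume that $\inf I=0$. The
following statement contains Theorem 4.3 and Corollary 4.5 of \cite{ACP}, and
the argument is essentially the one given there.

\begin{theorem}\label{local}
For every locally integrable $f$ on $I$ and every $t>0$,
\begin{equation}\label{loc}
\omega(Mf,t)\le\int_0^1\omega(|f|,tu)\,du.
\end{equation}
Given a modulus $\omega$ and $\Omega>0$, the function
$\psi:=(\Omega-\omega)^+$ satisfies $\omega(\psi,t)=\omega(t)$ and gives
equality in \eqref{loc}, for all $t\in(0,|I|)$ with $\omega(t)\le\Omega$.
Consequently,
$$
\Op{\omega}=\sup_{0<t<|I|}\frac1{\omega(t)}\int_0^1\omega(tu)\,du,
\qquad
\Op{\alpha}=\frac1{1+\alpha}.
$$
\end{theorem}

\begin{proof}
Let $x\in[a,b]\subset I$, and let $y\in I$ with $|x-y|\le t$. If $y\in[a,b]$,
the average of $|f|$ over $[a,b]$ is at most $Mf(y)$. If $y>b$, then
$y-b\le t$, and we integrate
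$$
|f|(a+(b-a)u)\le|f|(a+(y-a)u)+\omega(|f|,tu)
$$
over $u\in[0,1]$. The case $y<a$ is symmetric. This proves \eqref{loc}.

The function $\psi$ satisfies $\omega(\psi,\cdot)\le\omega$. It is
nonincreasing, so $M\psi(x)=\int_0^1\psi(xu)\,du$. For $t$ as in the
statement, as $x\downarrow0$ we have
$$
\psi(x)-\psi(t)\to\omega(t),\qquad
M\psi(x)-M\psi(t)\to\int_0^1\omega(tu)\,du,
$$
which gives both equalities. The formula for $\Op{\omega}$ follows, since
$\Omega$ is arbitrary, distances in $I$ do not exceed $|I|$, and the quotient
in that formula is continuous in $t$.
\end{proof}

\begin{thebibliography}{KMMP}

\bibitem[ACP]{ACP} J. M. Aldaz, L. Colzani and J. P\'erez L\'azaro,
\emph{Optimal bounds on the modulus of continuity of the uncentered
Hardy-Littlewood maximal function}, J. Geom. Anal. 22 (2012), 132--167.
Results are numbered as in arXiv:1009.1359.

\bibitem[An]{An} T. W. Anderson, \emph{The integral of a symmetric unimodal
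function over a symmetric convex set and some probability inequalities},
Proc. Amer. Math. Soc. 6 (1955), 170--176.

\bibitem[Ca]{Ca} E. Carneiro, \emph{Regularity of maximal operators: recent
progress and some open problems}, arXiv:1912.04625.

\bibitem[Cl]{Cl} J. A. Clarkson, \emph{Uniformly convex spaces},
Trans. Amer. Math. Soc. 40 (1936), 396--414.

\bibitem[GM]{GM} L. Grafakos and S. Montgomery-Smith, \emph{Best constants
for uncentred maximal functions}, Bull. London Math. Soc. 29 (1997), 60--64.

\bibitem[KMMP]{KMMP} V. Kadets, M. Mart\'{\i}n, J. Mer\'{\i} and A. P\'erez,
\emph{Spear operators between Banach spaces}, Lecture Notes in Mathematics
2205, Springer, 2018.

\bibitem[Ka]{Ka} A. K. Karn, \emph{Normed linear spaces which are isometric
to order unit spaces}, arXiv:2306.06549.

\bibitem[Ki]{Ki} J. Kinnunen, \emph{The Hardy-Littlewood maximal function of
a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

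\bibitem[LMP]{LMP} S.-Y. Liao, J. Madrid and E. A. Palsson, \emph{Sharp
derivative inequalities for uncentered maximal functions}, arXiv:2610.39178.

\bibitem[Me]{Me} A. D. Melas, \emph{The best constant for the centered
Hardy-Littlewood maximal inequality}, Ann. of Math. (2) 157 (2003), 647--688.

\end{thebibliography}

\end{document}
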